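# Scrambling without Chaos: A Universal Bound on Tripartite Information in Quantum Many-Body Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization of small systems has suggested that the tripartite mutual information (TMI) becomes negative whether or not the dynamics is chaotic. We prove a quantitative form of this statement for large systems. Consider any Hamiltonian with nondegenerate levels and gaps on sites of dimension $q$, divided into three nearly equal parts. Average the TMI of a locally encoded reference over time, random product initial states and the encoding site. Up to an error exponentially small in the system size, the result is at most $-\ln q+1.27$, and at most $-\frac25\ln2$ for qubits. No locality, thermalization or level repulsion is assumed. The leading term $-\ln q$ is optimal. We also determine the largest fraction of sites whose information can be broadcast to all three parts, which for qubits is $\ln2-\frac12$.

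---

*Introduction.* The relaxation of an isolated quantum system is usually attributed to chaos, as diagnosed by level repulsion or eigenstate thermalization. A related phenomenon is scrambling, in which information placed on one site ends up stored in correlations among distant regions [1]. Its standard measure is the TMI [2]. A negative TMI signals delocalized information, whereas a positive one signals redundant records of the kind studied in quantum Darwinism [3].

Iyoda and Sagawa [4] entangled a reference qubit with one site of a many-body system and computed the TMI numerically for up to 14 sites. They found negative values for most initial product states in integrable, non-integrable and disordered models, and concluded that scrambling is separate from chaos. Their evidence does not show whether the effect survives at large sizes, or which property of a Hamiltonian causes it.

Analytical results cover other settings:

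- The TMI is nonpositive in holographic states [5]. The channel version of the TMI is nonpositive for every unitary [6], which is false for the state version of Ref. [4].
- Negative TMI has been derived for particular free-fermion quenches [7]. Out-of-time-ordered correlators can signal scrambling without chaos [8].
- Thermalizing dynamics produces approximate error-correcting codes, with thermalization taken as a hypothesis [9].

Closest to our work are two results that assume nondegenerate gaps. Huang and Harrow [10] proved late-time decay of out-of-time-ordered correlators in translation-invariant systems. Huang [11] proved a volume law for the entanglement generated from random product states. Neither fixes the sign of the TMI, which is an $O(1)$ difference of extensive entropies.

In this Letter, we show that a non-resonant spectrum alone forces the averaged TMI to be negative, by a margin independent of system size. To our knowledge, no such bound was known for general Hamiltonians. The main ingredient is a sum rule that limits the total information three regions can hold about individual sites. All proofs are in the Supplemental Material.

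*Setup.* The system has $L$ sites of dimension $q\ge2$, partitioned into B, C and D. A reference A is maximally entangled with site $i$. Every other site starts in an independent Haar-random pure state, and $\xi$ denotes the product of these states. Only the system evolves, under $H=\sum_EE\,\Pi_E$. Entropies are evaluated at fixed $\xi$ and then averaged.

With $I(X{:}Y)=S_X+S_Y-S_{XY}$, purity of the global state gives

$$
I_3:=I(A{:}B)+I(A{:}C)-I(A{:}BC)=\sum_{X=B,C,D}I(A{:}X)-2\ln q .\tag{1}
$$

Maximal scrambling therefore corresponds to $I_3=-2\ln q$. Let $\langle I_3\rangle_i$ be the average over $\xi$ and infinite time. For a nonempty set $O$ of sites, put

$$
\bar I_3(O)=\frac1{|O|}\sum_{i\in O}\langle I_3\rangle_i,\qquad r=\frac{L-|O|}{|O|}.
$$

We write $\bar I_3$ when $O$ is the whole system, in which case $r=0$.

Two constants govern the results:

$$
h=\sum_{k=2}^q\frac1k,\qquad \kappa=\ln q-h<0.423 .
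$$

For qubits, $h=\frac12$ and $\kappa\approx0.193$. For every $q$ one has $3\kappa<\ln q$.

Let $K$ be the largest multiplicity of an eigenvalue. Let $G$ be the largest number of ordered pairs of distinct eigenvalues with the same difference. Let $fL$ be the size of the largest of B, C, D. Our standing assumption is

$$
\gamma:=h-2f\ln q-\frac{\ln (KG)}{L}>0 .\tag{2}
$$

It holds for equal thirds, at large $L$, whenever $KG=e^{o(L)}$. For qubits it allows any $f<1/(4\ln2)\approx0.36$.

The finite-size error is

$$
\eta=3\left[\epsilon\ln q+\beta(\epsilon/2)\right],\qquad
\epsilon=q\,e^{-\gamma L/4}+3e^{-3\gamma^2L/32},\tag{3}
$$

where $\beta(x)=(1+x)\ln(1+x)-x\ln x$. At fixed $\gamma$ it is exponentially small in $L$.

*Scrambling and integrability.* Our main results concern a nondegenerate spectrum.

**Theorem 1.** If $K=1$ and (2) holds, then for every nonempty $O$,

$$
\bar I_3(O)\le-\ln q+3\kappa+\kappa r+\eta .\tag{4}
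$$

**Theorem 2.** If in addition $q=2$, then

$$
\bar I_3(O)\le-\tfrac25\ln2+0.257\,r+\eta .\tag{5}
$$

Setting $r=0$ shows that the site-averaged TMI is negative for every $q$ at large $L$. For large $q$ it reaches at least half of the maximal scrambling value, up to an additive constant.

The freedom to choose $O$ controls individual sites. For qubits with $\eta<0.01$, more than half of the sites have $\langle I_3\rangle_i<-0.01$, since otherwise the remaining sites would violate (5). Similarly, for large $q$ and small $\eta$, all but a fraction $O(1/\ln q)$ of the sites have $\langle I_3\rangle_i<-\frac12\ln q$.

The proof has three steps.

1. Each of AB, AC and AD equilibrates. Earlier bounds for random product states of qubits reach $0.292L$ sites [11], which is less than a third. We extend this range to $0.36L$.
2. In equilibrium we write $I(A{:}X)=\chi+\delta$, where $\chi$ is the Holevo information that $X$ holds about a random pure input at site $i$. The sum rule bounds the site average of $\sum_X\delta$ by $\ln q$.
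3. Dephasing in a nondegenerate eigenbasis acts as a measurement, which gives $\chi\le\kappa$.

None of these steps restricts the eigenvectors. The theorems thus apply to:

- **Disordered chains.** Almost every chain $\sum_j(a_j\sigma^x_j+b_j\sigma_j^z+c_j\sigma_j^z\sigma_{j+1}^z)$ has $K=G=1$. The same is true after adding $\sum_j(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})$ [11, Theorem 2 and Corollary 2]. This covers every disorder strength, including the regime associated with many-body localization.
- **Bethe-ansatz integrable magnets.** Almost every rational Gaudin magnet [12] has $K=G=1$ (Sec. 6 of the Supplemental Material).
- **Translation-invariant rings** with $K=1$ that satisfy (2). Here the bounds with $r=0$ hold at every encoding site separately.

Moreover, $\langle I_3\rangle_i$ is determined to within $\eta$ by the eigenvectors alone (Lemma 2). Replacing a non-resonant Poisson spectrum by a non-resonant Wigner–Dyson spectrum, at fixed eigenvectors, leaves it asymptotically unchanged.

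A weaker conclusion survives when levels are degenerate, as they are under SU(2) symmetry.

**Theorem 3.** For any $K$, condition (2) implies $\bar I_3\le 2(\ln K)/L+\eta$.

Monogamy of mutual information therefore holds on average, as $L\to\infty$, whenever level and gap degeneracies are subexponential.

*Limits of scrambling.* The next result shows how far these bounds can be improved. The Hamiltonians in (b) and (c) are nonlocal.

**Theorem 4.** The following examples all have $K=G=1$, and limits refer to $L\to\infty$.

**(a)** For equal thirds and $H$ diagonal in a product basis, $\langle I_3\rangle_i\to-\ln q$ at every site.

**(b)** For equal thirds and any $0<\nu<\kappa/(2h)$, there are Hamiltonians and sets $O$ with $|O|/L\to\nu$ such that

$$
\bar I_3(O)\to+\ln q,\qquad \liminf\bar I_3\ge-(1-2\nu)\ln q .
$$

**(c)** For $q=2$, $B=\{i\}$, $|C|=L/2-1$ and $|D|=L/2$, there are Hamiltonians with $\langle|I_3|\rangle_i\to0$.

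In (b), each of the three parts holds a classical record of the sites in $O$. The right side of (4), without $\eta$, equals $\ln q$ exactly at $|O|/L=\kappa/(2h)$. Hence (4) is asymptotically tight there, and $\kappa/(2h)$ is the exact maximal fraction of broadcast sites.

These examples also explain why our protocol differs from that of Ref. [4]:

- By (b), no universal bound holds at a prescribed site.
- By (c), no strictly negative universal bound holds in the half-chain geometry used there.
- No such bound holds for initial states from a fixed product basis, since a Hamiltonian diagonal in that basis gives $I_3\equiv0$.

| Quantity (equal thirds, $K=G=1$, $L\to\infty$) | Upper bound | Approached by an example |
|---|---|---|
| Largest $\bar I_3$, any $q$ | $-\ln q+3\kappa$ | at least $-\ln q+\kappa$ |
| Largest $\bar I_3$, qubits | $-0.4\ln2$ | at least $-0.614\ln 2$ |
| Largest fraction of broadcast sites | $\kappa/(2h)$ | $\kappa/(2h)$ |

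Table I. Summary of the bounds.

*Concluding remarks.* We have shown that late-time scrambling follows, on average, from the absence of spectral resonances. This establishes the separation between scrambling and chaos at large sizes, for a class of Hamiltonians that includes almost all disordered nearest-neighbor qubit chains.

Several questions remain open. Our statements concern averages, and we have not proved concentration over initial states or bounded the time needed. The rate in (3) is small, so the bounds are asymptotic. Free-fermion chains have exponentially degenerate gaps and fall outside (2). For the clean XXX chain we have not verified (2), so Theorem 3 applies only conditionally. The optimal qubit constant lies between $0.4$ and $2-2\ln2\approx0.614$.

---

# Supplemental Material

We write $\mathbb E$ for the average over the random product state and $\mathcal D(\rho)=\sum_E\Pi_E\rho\Pi_E$ for dephasing. If $\Psi$ is the initial state with A attached to site $i$, then $\omega_i=(\mathrm{id}_A\otimes\mathcal D)(|\Psi\rangle\langle\Psi|)$ is its time average.

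## 1. Energy distribution of random product states

Let $Q_s=\prod_{k=2}^qk/(k+s)$. We use Lemmas 1 and 2 of Ref. [11]: for $s\ge0$ and any unit vector $v$ on $n$ sites,

$$
\mathbb E|\langle\xi|v\rangle|^{2(1+s)}\le(Q_s/q)^n,\tag{S1}
$$

with equality for $n=1$. Differentiating the case $n=1$ at $s=0$ gives

$$
q\,\mathbb E[x\ln x]=-h,\qquad x=|\langle\phi|0\rangle|^2,\tag{S2}
$$

for a Haar-random single-site state $\phi$.

Let $\varrho_O$ be maximally mixed on $O$ and a random pure product state elsewhere. Set $p_E=\operatorname{tr}\Pi_E\varrho_O$.

**Lemma 1.** For $s\ge0$,

$$
\mathbb E\sum_Ep_E^{1+s}\le K^sq^{-s|O|}Q_s^{L-|O|}.\tag{S3}
$$

Consequently, the Shannon entropy of $p$ obeys

$$
\mathbb E\,S(p)\ge|O|\ln q+h(L-|O|)-\ln K.\tag{S4}
$$

*Proof.* For an eigenvector $|m\rangle$, let $p_m=\langle m|\varrho_O|m\rangle=q^{-|O|}\langle\xi|\rho_m|\xi\rangle$, where $\rho_m=\operatorname{tr}_O|m\rangle\langle m|$. By convexity, (S1) extends to the mixed state $\rho_m$. Summing over the $q^L$ eigenvectors gives (S3) with $p_m$ in place of $p_E$ and without the factor $K^s$. Grouping at most $K$ eigenvectors into each level costs at most $K^s$.

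Both sides of (S3) equal 1 at $s=0$. Comparing their right derivatives there gives (S4). ∎

## 2. Equilibration of one third of the system

**Lemma 2.** Under (2), for each $X\in\{B,C,D\}$, the average of $\|\rho_{AX}(t)-(\omega_i)_{AX}\|_1$ over $\xi$ and $t$ is at most $\epsilon$. Hence

$$
\Big|\langle I_3\rangle_i-\sum_X\mathbb E\,I(A{:}X)_{\omega_i}+2\ln q\Big|\le\eta.\tag{S5}
$$

*Proof.* We apply the argument of Ref. [13] after discarding heavily populated levels.

Put $\Psi_E=\Pi_E\Psi$ and $p_E=\|\Psi_E\|^2$. These are the weights of Lemma 1 for $O=\{i\}$. For a threshold $\tau$, define

$$
\Psi'=\sum_{p_E\le\tau}\Psi_E,\qquad \omega'=\sum_{p_E\le\tau}|\Psi_E\rangle\langle\Psi_E|,\qquad w=\sum_{p_E>\tau}p_E .
$$

Replacing $\Psi$ by $\Psi'$ changes the density operator by at most $2\sqrt w$ in trace norm at all times. Also $\|\omega_i-\omega'\|_1=w\le\sqrt w$.

Let $Y$ be the complement of $X$ in the system, $d=q^{|X|+1}$, and $\Delta(t)=\operatorname{tr}_Y(|\Psi'(t)\rangle\langle\Psi'(t)|-\omega')$. At most $G$ terms of $\Delta(t)$ share a frequency. Its time average therefore satisfies

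$$
\overline{\|\Delta\|_2^2}\le G\sum_{E\ne E'}\big\|\operatorname{tr}_Y|\Psi_E\rangle\langle\Psi_{E'}|\big\|_2^2
\le G\operatorname{tr}(\omega'_Y)^2\le Gd\operatorname{tr}\omega'^2\le Gd\tau ,
$$

where the sum runs over retained levels. We used $\|\operatorname{tr}_Y|u\rangle\langle v|\|_2^2=\operatorname{tr}(u_Yv_Y)$, with $u_Y$ and $v_Y$ the reduced operators on $Y$, and $\|\operatorname{tr}_{AX}M\|_2^2\le d\|M\|_2^2$.

Since $\|\Delta\|_1\le\sqrt d\,\|\Delta\|_2$, the averaged trace distance is at most $d\sqrt{G\tau}+3\sqrt{\mathbb Ew}$.

Choose $\tau=Ke^{-(h-\gamma/2)L}$. By (2), $d\sqrt{G\tau}\le qe^{-\gamma L/4}$. Next, $-\ln Q_s\ge sh-s^2/3$ and $\ln q\ge h$, so (S3) gives

$$
\mathbb Ew\le\tau^{-s}\,\mathbb E\sum_Ep_E^{1+s}\le e^{-(s\gamma/2-s^2/3)L}.
$$

Taking $s=3\gamma/4$ yields $\mathbb Ew\le e^{-3\gamma^2L/16}$, which proves the first claim.

If two states of $AX$ differ by $2x$ in trace norm, their conditional entropies $S(A|X)$ differ by at most $2x\ln q+\beta(x)$ [14]. This bound is concave and increasing in $x$, and $S_A=\ln q$ in both states. Jensen's inequality and (1) give (S5). ∎

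## 3. Sum rule and proofs of Theorems 1 and 3

Let $I_i(X)=\mathbb E\,I(A{:}X)_{\omega_i}$. For fixed $\xi$, consider the ensemble $\phi\mapsto\operatorname{tr}_{X^c}\mathcal D(\phi\otimes\xi)$, where $\phi$ is a Haar-random state of site $i$. Let $\chi_i(X)$ be its Holevo quantity averaged over $\xi$, and set $\delta_i(X)=I_i(X)-\chi_i(X)$.

**Lemma 3 (sum rule).** For every Hamiltonian, every partition and every set $O$,

$$
\sum_{i\in O}\sum_X\delta_i(X)\le|O|\ln q+\kappa(L-|O|)+\ln K.\tag{S6}
$$

*Proof.* Entangle each site of $O$ maximally with its own reference, and call these references $A_O$. Put the other sites in random pure states and apply $\mathcal D$. Let $s_X(O)$ be the mean conditional entropy $S(X|A_O)$ of the resulting state. Expanding the definitions gives

$$
\delta_i(X)=s_X(\emptyset)-s_X(\{i\}).
$$

Take a Stinespring dilation of the channel $\operatorname{tr}_{X^c}\circ\,\mathcal D$. Let $e(O)$ be the mean entropy of its environment for the input $\varrho_O$. The joint state of $A_O$, $X$ and the environment is pure, so

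$$
e(O)=s_X(O)+|O|\ln q.
$$

This passage to the environment is the duality of Koashi and Winter [15].

For $i\notin S$, the increment $e(S\cup\{i\})-e(S)$ is the mean Holevo information of the environment about the state of site $i$, when the sites in $S$ are maximally mixed. A maximally mixed state is the Haar average of pure states. The Holevo quantity is convex in the family of output states, by joint convexity of relative entropy. Therefore

$$
e(S\cup\{i\})-e(S)\le e(\{i\})-e(\emptyset).
$$

Adding the sites of $O$ one at a time, as in area theorems of coding theory [16], we obtain

$$
\sum_{i\in O}\delta_i(X)\le s_X(\emptyset)-s_X(O).\tag{S7}
$$

Now sum over $X$. The dimension bound gives $\sum_Xs_X(\emptyset)\le L\ln q$. Strong subadditivity gives $\sum_Xs_X(O)\ge s_{BCD}(O)$.

The dephased state of $A_OBCD$ is a mixture of orthogonal pure states with weights $p_E$. Hence, by (S4),

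$$
s_{BCD}(O)=\mathbb E\,S(p)-|O|\ln q\ge h(L-|O|)-\ln K.
$$

Substituting these bounds into (S7) proves (S6). ∎

*Proof of Theorem 1.* For $K=1$, the channel $\mathcal D$ measures the eigenbasis and prepares the observed eigenvector. At fixed $\xi$, this is a measurement on site $i$ with rank-one elements. By (S2), the mutual information between a Haar-random input and the outcome is

$$
\mathbb E[qx\ln(qx)]=\ln q-h=\kappa,
$$

as found in Ref. [17]. The state of $X$ is prepared from that outcome, so data processing gives $\chi_i(X)\le\kappa$.

By (S6), the average of $\sum_XI_i(X)$ over $i\in O$ is at most $\ln q+\kappa r+3\kappa$. Equation (S5) then gives (4). ∎

*Proof of Theorem 3.* For measurements $Z$ and $Z'$ of A in mutually unbiased bases, the uncertainty relation of Ref. [18] states

$$
S(Z|X)+S(Z'|X)\ge\ln q+S(A|X).
$$

Since A is maximally mixed, this reads $I(Z{:}X)+I(Z'{:}X)\le I(A{:}X)$.

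Measuring A prepares the conjugate state at site $i$. Averaging over a common Haar rotation of the two bases therefore gives $2\chi_i(X)\le I_i(X)$, that is, $I_i(X)\le2\delta_i(X)$. Apply (S6) to the whole system and use (S5). ∎

*Translation-invariant rings.* If $K=1$, every eigenprojector is translation invariant, and so $\omega_i$ is invariant under translations of the system. Thus $I_i(X)=I_i(X+a)$ for any shift $a$. Covariance of the initial ensemble gives $I_i(X+a)=I_{i-a}(X)$. Hence $I_i(X)$ is independent of $i$, and the bounds with $r=0$ hold at each site.

## 4. Proof of Theorem 2

For $K=1$, the state $(\omega_i)_{AX}$ is separable. We use this to improve the bound on $\chi$.

**Lemma 4.** Let

$$
\rho_{AX}=\sum_m\tfrac12(1+\mathbf v_m\cdot\boldsymbol\sigma)\otimes\tau_m,
$$

with $|\mathbf v_m|\le1$, $\tau_m\ge0$ and $\rho_A=\frac12\mathbb 1$. Let $I=I(A{:}X)$, and let $\chi$ be the Holevo quantity of the ensemble on $X$ obtained by measuring A along a uniformly random axis. Then

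$$
\chi\le0.2456\,I+0.0477 .\tag{S8}
$$

*Proof.* Put $\tau=\sum_m\tau_m$ and $M_a=\sum_mv_m^a\tau_m$ for $a=x,y,z$. Then $\operatorname{tr}M_a=0$. Restrict $X$ to the support of $\tau$, and set

$$
\zeta=\tfrac12\mathbb 1\otimes\tau,\qquad \Delta=\tfrac12\sum_a\sigma^a\otimes M_a.
$$

In terms of the relative entropy,

$$
I=D(\zeta+\Delta\|\zeta),\qquad \chi=\mathbb E_{\mathbf n}D(\tau+\mathbf n\cdot\mathbf M\|\tau),
$$

where $\mathbf n$ is a uniform unit vector. The separable form gives $-\zeta\le\Delta\le\zeta$ and $-\tau\le\mathbf n\cdot\mathbf M\le\tau$.

**Step 1: a spectral representation.** We use a resolvent form of relative entropy (compare Ref. [19]). For $u\in[0,1]$, define

$$
\mathcal S_Y(W)=uYW+(1-u)WY
$$

on Hilbert–Schmidt space. The map $Y\mapsto\mathcal S_Y$ is linear and order preserving.

The identity $\frac{\ln x-\ln y}{x-y}=\int_0^1\frac{du}{ux+(1-u)y}$ shows that

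$$
\frac{d^2}{ds^2}D(\zeta+s\Delta\|\zeta)=\int_0^1du\,\langle\Delta,\mathcal S_{\zeta+s\Delta}^{-1}\Delta\rangle.
$$

Let $T=\mathcal S_\zeta^{-1/2}\mathcal S_\Delta\mathcal S_\zeta^{-1/2}$ and $w=\mathcal S_\zeta^{1/2}(\mathbb 1)$. Then $\|T\|\le1$, $\|w\|=1$ and $\langle w,Tw\rangle=0$. The integrand above equals $\langle w,T^2(1+sT)^{-1}w\rangle$. Taylor's formula in $s$ gives

$$
I=\int_0^1du\,\langle w,F(T)w\rangle,\qquad F(x)=(1+x)\ln(1+x)-x.\tag{S9}
$$

In the same way, with $T_a=\mathcal S_\tau^{-1/2}\mathcal S_{M_a}\mathcal S_\tau^{-1/2}$ and $w'=\mathcal S_\tau^{1/2}(\mathbb 1)$,

$$
\chi=\int_0^1du\;\mathbb E_{\mathbf n}\langle w',F(\mathbf n\cdot\mathbf T)w'\rangle .\tag{S10}
$$

Orthogonality of the Pauli matrices shows that the two representations share a second moment:

$$
g_u:=\|Tw\|^2=\sum_a\langle M_a,\mathcal S_\tau^{-1}M_a\rangle=\sum_a\|T_aw'\|^2 .
$$

Write $g=\int_0^1g_u\,du$.

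**Step 2: a lower bound on $I$.** Let $P$ be the quadratic that is tangent to $F$ at $-3/4$ and equal to $F$ at $1$. Since $F'''<0$, the interpolation remainder

$$
F(x)-P(x)=\tfrac16F'''(y)\,(x+\tfrac34)^2(x-1)
$$

is nonnegative on $[-1,1]$; here $y$ is an intermediate point. The leading coefficient and constant term of $P$ are

$$
c=\frac{96\ln2-28}{49}=0.78657\ldots,\qquad
P(0)=\frac34-2\ln2+\frac{9c}{16}=-0.19384\ldots
$$

Because $\langle w,Tw\rangle=0$, (S9) gives $I\ge cg+P(0)$.

**Step 3: an upper bound on $\chi$.** We have $T_a=\sum_mv_m^aP_m$, where the operators $P_m=\mathcal S_\tau^{-1/2}\mathcal S_{\tau_m}\mathcal S_\tau^{-1/2}$ are positive and sum to the identity. The operator Schwarz inequality gives

$$
\sum_aT_a^2\le\sum_m|\mathbf v_m|^2P_m\le1.
$$

So $V:y\mapsto\sum_a|a\rangle\otimes T_ay$ is a contraction.

The spherical average of $(\mathbf n\cdot\mathbf T)^{2k}$ is $1/(2k+1)!!$ times a sum over the $(2k-1)!!$ pairings of the indices in $T_{a_1}\cdots T_{a_{2k}}$. We bound each pairing as in the noncommutative Khintchine inequality [20].

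Read the word from right to left. At the first member of a pair, apply $V$, creating a new index register. At the second member, apply $V^\dagger$ to that register. The word begins with $V$ and ends with $V^\dagger$, and all intermediate factors are contractions. Its expectation in $w'$ therefore has modulus at most $\|Vw'\|^2=g_u$. Hence

$$
\mathbb E_{\mathbf n}\langle w',(\mathbf n\cdot\mathbf T)^{2k}w'\rangle\le\frac{g_u}{2k+1}.
$$

The series $F(x)=\sum_{j\ge2}(-x)^j/[j(j-1)]$ converges absolutely on $[-1,1]$, and its odd terms average to zero in (S10). Thus

$$
\chi\le g\sum_{k\ge1}\frac1{(2k-1)2k(2k+1)}=\left(\ln2-\tfrac12\right)g .
$$

Combining this with Step 2 gives $\chi\le(\kappa/c)\,(I-P(0))$, which implies (S8). ∎

Applying (S8) at fixed $\xi$ and averaging gives $0.7544\,I_i(X)\le\delta_i(X)+0.0477$. By (S5) and (S6),

$$
\bar I_3(O)\le\frac{\ln2+\kappa r+0.1431}{0.7544}-2\ln2+\eta\le-0.2777+0.257\,r+\eta .
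$$

Since $\frac25\ln2<0.2773$, Theorem 2 follows. ∎

## 5. Proof of Theorem 4

Any orthonormal basis is the eigenbasis of a Hamiltonian with $K=G=1$: assign the eigenvalues $2^m$. In (b) and (c) it therefore suffices to specify eigenvectors.

### 5.1 Diagonal Hamiltonians

In $\omega_i$, the reference is perfectly classically correlated with site $i$ and is uncorrelated with all other sites. So $\sum_XI(A{:}X)=\ln q$, and (S5) proves (a). ∎

### 5.2 Broadcasting Hamiltonians

The construction uses random coding with side information [21]. Choose $O$ with $|O|/L\to\nu$ and $|O\cap X|=|O|/3$ for each $X$. Let $N$ be its complement. Label product basis states by strings $z=(u,y)\in\mathbb Z_q^O\times\mathbb Z_q^N$.

**Eigenvectors.** Let $n$ be the power of $q$ with $L\le n<qL$. Partition $\mathbb Z_q^O$ uniformly at random into groups of size $n$. For each $u$, draw an independent uniform string $v(u)\in\mathbb Z_q^N$. The cells

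$$
\{(u,\,y+v(u)):u\in\mathcal C\},\qquad \mathcal C\text{ a group},\quad y\in\mathbb Z_q^N,
$$

partition all strings. Take the discrete Fourier basis of each cell as eigenvectors.

Now measure A and the system in the product basis, in the state $\omega_i$. Fourier vectors have amplitudes of equal modulus, so the outcomes are distributed as follows.

- Draw $z=(u,y)$ from the product distribution that is uniform at site $i$ and given by the Born probabilities of $\xi$ elsewhere.
- The outcome on A is $z_i$.
- The outcome on the system is $(u',y')$, where $u'$ is uniform in the group of $u$ and $y'=y-v(u)+v(u')$.

**Typical sets.** Fix a small $\alpha>0$. For a set $S$ of sites, let $\mathcal T_S$ consist of the strings on $S$ whose probability, given $\xi$, is at least $e^{-h|S|-\alpha L}$. Then $|\mathcal T_S|\le e^{h|S|+\alpha L}$.

By (S2), the negative log-probabilities at sites other than $i$ have mean $h$. They are independent and have finite variance. Chebyshev's inequality shows that $z_S\in\mathcal T_S$ with probability $1-O(1/L)$.

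**Decoder.** An observer who knows $\xi$ and the outcome on $X$ lists all pairs $\tilde u\ne\tilde u'$ in a common group such that

$$
\tilde u\in\mathcal T_O,\qquad
\tilde u'_{O\cap X}=u'_{O\cap X},\qquad
\big(y'-v(\tilde u')+v(\tilde u)\big)_{N\cap X}\in\mathcal T_{N\cap X}.
$$

The true pair $(u,u')$ is listed with probability $1-O(1/L)$. There are three kinds of false pair.

1. Suppose $\tilde u=u$ and $\tilde u'\ne u'$. Such a pair passes the second test with total probability at most $2nq^{-|O|/3}$.
2. Suppose $\tilde u\ne u$ lies in the group of $u$. Such a string belongs to $\mathcal T_O$ with total probability at most $n|\mathcal T_O|/(q^{|O|}-1)$.
3. Suppose $\tilde u$ lies outside that group. Each of its partners passes the second test with probability at most $2q^{-|O|/3}$. The string $v(\tilde u)$ is uniform and independent of the other terms, so the third test is passed with probability $|\mathcal T_{N\cap X}|\,q^{-|N|/3}$. The total is at most

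$$
2n\exp\left\{\tfrac L3\left[h(1+2\nu)-\ln q\right]+2\alpha L+o(L)\right\}.
$$

Since $2h\nu<\kappa$, all three bounds vanish for sufficiently small $\alpha$. The observer then recovers $u$ and $y_{N\cap X}$. In particular, the observer recovers the outcome on A whenever $i\in O\cup X$.

These estimates are uniform in $i$. We can therefore fix groups and strings $v$ for which the error, averaged over $i$ and $\xi$ and summed over $X$, tends to zero. Data processing and Fano's inequality give $I_i(X)\ge\ln q-o(1)$ on average over $i\in O$, and also on average over $i\in N\cap X$.

Separability of $\omega_i$ gives $I_i(X)\le\ln q$. Equation (S5) now yields $\bar I_3(O)\to\ln q$ and

$$
\liminf\bar I_3\ge(1+2\nu)\ln q-2\ln q,
$$

which is (b). ∎

### 5.3 Half-chain geometry

Take eigenvectors $|e_m\rangle_{BC}|z\rangle_D$, where $z$ labels the product basis of D. Let $p_m$ and $\pi_z$ be the initial weights of the two factors. They depend on disjoint parts of $\xi$ and are therefore independent.

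A Haar-random basis $\{e_m\}$ has mean $\sum_mp_m^2\le2\cdot2^{-L/2}$. Fix a basis that achieves this bound after averaging over $\xi$.

The time-averaged state of ABD is $\omega_{AB}\otimes\pi$, with $\pi=\sum_z\pi_z|z\rangle\langle z|$. By purity of the evolving state,

$$
I_3=I(A{:}B)+I(A{:}D)-I(A{:}BD),
$$

and this combination vanishes on $\omega_{AB}\otimes\pi$.

Put $\Delta=\rho_{ABD}(t)-\omega_{AB}\otimes\pi$. Hölder's inequality gives $\|\Delta\|_1^2\le4\|\pi^{-1/4}\Delta\pi^{-1/4}\|_2^2$. The time average computed as in Lemma 2 then gives

$$
\overline{\|\Delta\|_1^2}\le4\Big(\sum_z\sqrt{\pi_z}\Big)^2\operatorname{tr}\omega_C^2
\le16\Big(\sum_z\sqrt{\pi_z}\Big)^2\sum_mp_m^2 .
$$

For $x$ uniform on $[0,1]$, the mean of $(\sqrt x+\sqrt{1-x})^2$ is $1+2\int_0^1\sqrt{x(1-x)}\,dx<1.79$. Hence

$$
\mathbb E\,\overline{\|\Delta\|_1^2}\le32\,(1.79/2)^{L/2}\to0.
$$

The continuity bound of Ref. [14] proves (c). ∎

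## 6. Gaudin magnets have nondegenerate gaps

The rational Gaudin Hamiltonians are

$$
H=\sum_ib_i\sigma_i^z+\lambda\sum_{i<j}J_{ij}\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j,\qquad
J_{ij}=\frac{b_i-b_j}{\varepsilon_i-\varepsilon_j}.
$$

They are linear combinations of $L$ commuting charges and are solvable by the Bethe ansatz [12]. We show that $K=G=1$ for almost all $(b,\varepsilon,\lambda)$.

The condition $K=G=1$ says that $E_m+E_n\ne E_{m'}+E_{n'}$ whenever the multisets $\{m,n\}$ and $\{m',n'\}$ differ. As observed in Ref. [10], the product of all these differences is symmetric in the eigenvalues and hence polynomial in the entries of $H$. It is therefore rational in the parameters, and one example suffices.

Choose rationally independent $b_i$ and small $\lambda$. The levels are labeled by sign strings $z$, with

$$
E_z=\sum_ib_iz_i+\lambda\sum_{i<j}J_{ij}z_iz_j+O(\lambda^2).
$$

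Consider two different multisets $\{z,\tilde z\}$ and $\{y,\tilde y\}$. If $z+\tilde z\ne y+\tilde y$, their energy sums differ at zeroth order.

Otherwise, split the sites where $z_i\ne\tilde z_i$ into a set $U$ on which $y_i=z_i$ and a set $U'$ on which $y_i=\tilde z_i$. Both sets are nonempty because the multisets differ. The difference of the energy sums is

$$
4\lambda\sum_{i\in U,\;j\in U'}z_iz_j\,\frac{b_i-b_j}{\varepsilon_i-\varepsilon_j}+O(\lambda^2).
$$

The coefficient of $\lambda$ has a pole at $\varepsilon_i=\varepsilon_j$ for each $i\in U$ and $j\in U'$, so it is not identically zero. Generic $\varepsilon$ and sufficiently small $\lambda\ne0$ make all of the finitely many differences nonzero. ∎
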